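# How many determinants does it take to count non-intersecting paths?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee proved that in an upward planar digraph the total weight of the families of $k$ non-intersecting paths, with arbitrary endpoints, is a single $k\times k$ determinant. Lee asked whether this extends to all acyclic digraphs. We show that one determinant is not enough, even for a planar digraph on five vertices, and we determine how many are needed. For an acyclic digraph of genus $g$ whose endpoints form $b\le 2k$ groups, the worst-case number is $2^{\Theta(b+g)}$. We also count the families of each prescribed connection type, where the worst-case number is $k^{\Theta(b+g)}$. As a consequence, disjoint paths with a prescribed pairing can be counted with $k^{O(b+g)}n$ arithmetic operations in a digraph of size $n$.

## 1. Introduction

### 1.1 Setting

A *network* is a finite acyclic digraph $G$, possibly with parallel edges, with *starts* $u_1,\dots,u_k$ and *ends* $v_1,\dots,v_k$, where $k\ge2$. We assume these $2k$ *terminals* are distinct. (A vertex that is both a start and an end carries a forced trivial path and can be deleted.)

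A *linkage* is a tuple $P=(p_1,\dots,p_k)$ of vertex-disjoint directed paths, with $p_i$ going from $u_i$ to $v_{\pi_P(i)}$. The permutation $\pi_P$ is its *type*. Each edge has an indeterminate weight $w_e$, and weights of paths and linkages are products of edge weights. For $f:S_k\to\mathbb C$ put
$$Z_f=\sum_P f(\pi_P)\,w(P).$$
We write $Z$ for the total weight, where $f=1$, and $Z_\pi$ for the weight of the linkages of type $\pi$.

For $\theta:E(G)\to\mathbb C$, extended multiplicatively, define the *twisted determinant*
$$D_\theta=\det\Big(\sum_{p:\,u_i\to v_j}\theta(p)w(p)\Big)_{i,j=1}^k .$$
The Lindström–Gessel–Viennot (LGV) theorem [GV, Li], valid over any commutative ring, says that
$$D_\theta=\sum_P \operatorname{sgn}(\pi_P)\,\theta(P)\,w(P).\tag{1}$$
Let $\operatorname{dr}(F)$ be the least number of twisted determinants of which $F$ is a $\mathbb C$-linear combination.

### 1.2 Previous results

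**The total weight.** Lee [Lee], extending an idea of Krattenthaler, expressed $Z$ as one determinant of signed path counts when $G$ is upward planar, and asked about arbitrary acyclic digraphs.

An embedded digraph is *bimodal* if the incoming edges are consecutive around each vertex. In that case, splitting vertices turns linkages into perfect matchings on the same surface (see [Ku]). Then $Z$ is a combination of $4^g$ Pfaffians in genus $g$, by Kasteleyn's method as extended in [GL, T]. Pant and Singh [PS] showed that $(8/3)^g$ signed Pfaffians can be necessary for perfect matchings. Without bimodality, the splitting can increase the genus.

**A prescribed type.** On a cylinder with the starts on one boundary and the ends on the other, a winding variable separates the types [F, LP]. Datta, Iyer, Kulkarni and Mukherjee [DIKM] use determinants to count shortest linkages of a prescribed type in undirected planar graphs. They need all terminals on one face, or the starts on one face and the ends on another.

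**Algorithms.** For arbitrary terminals, the best counting bound I know is $O_k(|E||V|^{k-2}+|V|^k)$ arithmetic operations, due to Cao, Qi and Wang [CQW]. It holds for all acyclic digraphs and improves on the method of [FHW].

More is known about deciding whether $Z_\pi\neq0$. Amiri, Golshani, Kreutzer and Siebertz [AGKS] showed that this is NP-complete for upward planar digraphs, and solved it there in time $O(k!\,kn)$. They asked about planar acyclic digraphs and monotone drawings on the torus. Pilipczuk, Stamoulis and Włodarczyk [PSW] obtained time $2^{O(k\log k)}n^{O(1)}$ for planar acyclic digraphs. Both algorithms rely on rerouting solutions, and neither counts them.

### 1.3 New results

The first result refines Lee's theorem in its own setting. Draw $G$ in the plane with all edges going strictly upward and the terminals at distinct heights. Every graph in Lee's class has such a drawing [DT]. For a path $p$, let $L(p)$ be the set of terminals $z$ such that $p$ meets the closed horizontal ray going right from $z$. For a linkage $P$, put $h_z(P)=\#\{i:z\in L(p_i)\}$.

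**Theorem 1.** *Take a variable $x_z$ for each terminal, and let*
$$M_{ij}=\sum_{p:\,u_i\to v_j}w(p)\prod_{z\in L(p)}(-x_z).$$
*Then*
$$\det M=\pm\sum_P w(P)\prod_z x_z^{h_z(P)},$$
*and the vector $(h_z(P))_z$ determines $\pi_P$. Hence, up to one global sign, every $Z_\pi$ is a sum of coefficients of this single determinant.*

Setting all $x_z=1$ gives Lee's matrix, up to signs of rows and columns.

For general networks we need two parameters. Partition the starts into groups and the ends into groups. For each group add a new vertex, its *hub*, with an edge to each start of the group, or from each end of the group. Call the resulting digraph $\widehat G$. The network has *shape $(b,g)$* if some such $\widehat G$ has at most $b$ hubs and embeds in the orientable surface of genus $g$. Put
$$s=b+2g.$$

Using singleton groups, every network of genus $g$ has shape $(2k,g)$. Often $b$ is much smaller, since any number of starts, or of ends, on one face can share a hub. For example, the lozenge tilings of a hexagon with $q$ triangular holes give a network of shape $(q+2,0)$.

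To *trim* a network, first delete all edges that enter a start or leave an end. Then delete all edges and non-terminal vertices that lie on no path from a start to an end. This does not change the linkages. For each remaining non-terminal vertex $x$, let $d(x)$ be the number of maximal runs of incoming edges in the cyclic order around $x$. Put $\delta=\prod_x d(x)$. Bimodal embeddings, including upward planar ones, have $\delta=1$.

**Theorem 2 (formulas).** *For every network of shape $(b,g)$ we have $\delta\le2^{s-2}$, and the following hold.*

*(a) $\operatorname{dr}(Z)\le4^g\delta\le4^{s-2}$. If $g=0$ and $\delta=1$, then $Z=\pm D_\theta$ with all $\theta(e)=\pm1$.*

*(b) For every $f$, $\operatorname{dr}(Z_f)\le\delta\,(k+1)^{2g}k^{2b+3g-3}\le k^{5s}$.*

*(c) If $G$ is planar and we use singleton groups, then $\operatorname{dr}(Z_f)\le\delta\,k!\,(k-1)!$ for every $f$.*

None of these bounds depends on the size of $G$. The case $\delta=1$ of (a) is essentially the known Pfaffian result above, and is not claimed as new.

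**Theorem 3 (optimality).** *Let $2\le b\le 2k$ and $g\ge0$.*

*(a) There is a planar network with $k$ paths whose $Z$ is not a linear combination of fewer than $(3/2)^{\lfloor k/2\rfloor}$ determinants $\det\big(\sum_{p:u_i\to v_j}\varphi(p)w(p)\big)$, even if each $\varphi$ is an arbitrary complex function on paths. For $k=2$ the network has five vertices.*

*(b) Some network of shape $(b,g)$ has $\operatorname{dr}(Z)\ge(3/2)^{(s-9)/4}$.*

*(c) Some network in the directed square lattice has $\operatorname{dr}(Z_{\rm id})\ge k!$.*

*(d) Some network of shape $(b,g)$ has*
$$\operatorname{dr}(Z_{\rm id})\ge\max\Big\{\frac{k!}{(k-\lfloor b/2\rfloor)!},\ (k-1)^{\lfloor g/2\rfloor+1}\Big\}.$$
*For $k\ge3$ this is at least $k^{s/14}$.*

So no rule for signing paths extends Lee's single determinant to all acyclic digraphs. The right number of determinants is $2^{\Theta(s)}$ for the total weight (when $s\ge10$), and $k^{\Theta(s)}$ for one type (when $k\ge3$).

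**Theorem 4 (algorithm).** *Suppose we are given an embedded $\widehat G$ witnessing shape $(b,g)$, with $n$ vertices and edges in total, weights in a commutative ring, and $\pi\in S_k$. Then $Z_\pi$ can be computed deterministically with $k^{O(b+g)}n$ word operations and division-free ring operations.*

For planar acyclic digraphs with arbitrary terminals this is $2^{O(k\log k)}n$ operations. For fixed $b$ and $g$ it is polynomial even when $k$ is part of the input. To my knowledge, fixed-parameter tractability of this counting problem was not known even for upward planar digraphs.

**Sources of the ideas.** We sweep the graph in topological order and show that the type depends on only $O(s)$ additive statistics, each modulo a number at most $k+1$. The construction is a discrete analogue of Reeb graphs and Dehn–Thurston coordinates. Annuli in which paths may wind also play a central role in [PSW]. The coding in Theorem 1 is in the spirit of the histories of Françon and Viennot [FV]. The lower bounds use flattenings and their multiplicativity, as in the study of tensor rank [CJZ].

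## 2. Upward planar networks

*Proof of Theorem 1.* Give an edge the factor $-x_z$ whenever the edge, with its tail removed, meets the ray of $z$. A path meets each horizontal line at most once. So the factors along a path $p$ from $u_i$ account exactly for $L(p)\setminus\{u_i\}$. The missing factor $-x_{u_i}$ is common to row $i$. Hence LGV gives
$$\det M=\sum_P\operatorname{sgn}(\pi_P)\,w(P)\prod_z(-x_z)^{h_z(P)}.$$

Fix $P$ and move a horizontal line upward. Record, from left to right, the word formed by the indices of the paths it meets. The paths are disjoint, so this word changes only at terminals:

* At $z=u_i$, the letter $i$ is inserted at position $h_z$ from the right.
* At $z=v_j$, the letter at position $h_z$ from the right is deleted. That letter is $\pi_P^{-1}(j)$.

This recovers $\pi_P$ from $(h_z)$.

To find the sign, keep all $k$ letters in one row. First write the current word, then the deleted letters with the latest first, then the letters not yet inserted, in order of insertion. An insertion moves a letter past all deleted letters, whose number does not depend on $P$, and past $h_z-1$ further letters. A deletion moves a letter past $h_z-1$ letters.

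The initial row does not depend on $P$. The final row lists the letters $\pi_P^{-1}(j)$ in a fixed order of $j$. Therefore $\operatorname{sgn}\pi_P=\pm(-1)^{\sum_z h_z(P)}$, with the first sign independent of $P$. ∎

## 3. Reduction to bimodal networks

Trim the network. If a terminal becomes isolated in $G$, there are no linkages and we discard the network. Otherwise every vertex of $\widehat G$ other than a hub has both incoming and outgoing edges. Since the bounds increase with $b$, we may assume there are exactly $b$ hubs.

The embedding gives a cyclic order of the edges at each vertex. By *faces* we mean the facial walks of this rotation system, that is, the boundary curves of a thin neighbourhood of $\widehat G$. Suppose $\widehat G$ has $V$ vertices, $E$ edges, $F$ faces and $c$ components. Euler's formula reads
$$V-E+F=2c-2\gamma,\qquad 0\le\gamma\le g,\tag{2}$$
where $\gamma$ is the total genus of that neighbourhood.

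**Lemma 5.** *We have $\sum_x(d(x)-1)\le s-2$, and hence $\delta\le2^{s-2}$.*

*Proof.* In $\widehat G$ a start has just one incoming edge and an end has just one outgoing edge, so put $d=1$ at terminals. Call a corner *mixed* if it lies between an incoming and an outgoing edge. There are $2E$ corners, of which $2\sum d(x)$ are mixed, the sum being over the $V-b$ non-hub vertices.

Every face has two corners that are not mixed, at its first and last vertices in a topological order. Hence $\sum d(x)\le E-F$. By (2),
$$\sum(d(x)-1)\le E-F-V+b=b-2c+2\gamma\le s-2.$$
Finally, $d\le2^{d-1}$ for $d\ge1$. ∎

**Lemma 6.** *It suffices to prove the bounds on $\operatorname{dr}$ in Theorem 2 for bimodal networks.*

*Proof.* At each non-terminal vertex $x$, choose one of its $d(x)$ incoming runs, uniformly and independently. Delete the other incoming edges at $x$, and multiply the weights in the chosen run by $d(x)$. Each of the $\delta$ resulting networks is bimodal, stays bimodal after trimming, and has shape $(b,g)$.

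A linkage survives with probability $\prod d(x)^{-1}$, the product being over its non-terminal vertices. When it survives, its weight is multiplied by $\prod d(x)$. So $Z_f$ is the average of the corresponding polynomials of these $\delta$ networks. Each of their twisted determinants is a twisted determinant of $G$, because deleting and rescaling edges can be absorbed into $\theta$. ∎

## 4. The sweep

A *statistic* is a function on linkages of the form $P\mapsto\alpha_0+\sum_{e\in P}\alpha_e$, with coefficients in an abelian group. The group is $\mathbb Z$ unless stated otherwise.

**Proposition 7.** *For a trimmed bimodal network as above, there are a digraph $T$ and statistics $m_a,t_a$, indexed by the arcs $a$ of $T$, with the following properties.*

1. *The leaves of $T$ are the hubs, and all other nodes have degree 3. The underlying multigraph has cycle rank $\gamma$ and $2b-3c+3\gamma$ edges.*
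2. *For each linkage $P$, the vector $m(P)$ is an* admissible flow. *This means that its entries lie in $\{0,\dots,k\}$, it is conserved at nodes of degree 3, and on the arc at a hub it equals the size of that hub's group.*
3. *The type $\pi_P$ is determined by $m(P)$ and the residues $t_a(P)\bmod m_a(P)$ for the arcs with $m_a(P)>0$.*
4. *We have $\operatorname{sgn}\pi_P=\varepsilon\prod_a(-1)^{(m_a(P)-1)t_a(P)}$, where $\varepsilon=\pm1$ depends only on $m(P)\bmod2$.*

*Proof.*

**Step 1: splitting vertices.** Extend each path of a linkage $P$ by its two hub edges. Give an edge $e$ of $\widehat G$ the word $W(e)=i$ if it lies on the extended path $p_i$, and the empty word if it lies on none.

By bimodality, we can picture each vertex with its incoming edges below and its outgoing edges above, consistently with the orientation of the surface. At a hub, break the cyclic order anywhere.

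While a vertex $x$ of $\widehat G$ has at least two incoming edges, take two neighbouring ones, $\ell$ on the left and $r$ on the right. Give them a new common head, and join this head to $x$ by a new edge $e$. Put $W(e)=W(\ell)W(r)$. Call the new vertex a *merge*. Treat outgoing edges symmetrically, creating *forks*.

The result is an acyclic digraph $H$. Its hubs have degree one, and its other old vertices have one incoming and one outgoing edge. Each splitting adds one vertex and one edge and preserves the numbers of faces and components, so (2) holds for $H$. The words have three properties.

* **(W1)** At every non-hub vertex, the incoming words and the outgoing words have the same left-to-right concatenation. At an old vertex this holds because at most one path passes through it.
* **(W2)** The word at a start hub does not depend on $P$. The word at an end hub lists the letters $\pi_P^{-1}(j)$, for $v_j$ in its group, in a fixed order of $j$.
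* **(W3)** Each length $|W(e)|$ is a statistic.

**Step 2: lists of edges.** This step does not depend on $P$. Process the vertices of $H$ in a topological order in which the start hubs come first. An edge is *open* when its tail has been processed and its head has not.

We keep the open edges partitioned into nonempty ordered lists. Three moves are used: a *rotation* $XY\to YX$, a *cut* $XY\to X,Y$, and a *join* $X,Y\to XY$.

At a start hub, create a list consisting of its edge. At an old non-hub vertex, replace the incoming edge by the outgoing edge. At a fork, replace the incoming edge by $\ell\,r$.

At a merge with incoming edges $\ell,r$ and outgoing edge $e$, there are three cases.

* **(M1)** The edge $r$ is the cyclic successor of $\ell$ in one list. If $\ell$ is last, rotate the first entry $r$ to the end. Then replace $\ell\,r$ by $e$.
* **(M2)** The two edges are in one list, but (M1) does not apply. Rotate the list to the form $XrY\ell$, where $X$ is nonempty. Cut it into $X$ and $rY\ell$, and apply (M1).
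* **(M3)** The two edges are in different lists. Rotate these to $X\ell$ and $rY$, join them to $X\ell rY$, and apply (M1).

At an end hub with edge $e$, there are two cases.

* **(E1)** If $e$ is alone in its list, retire the list.
* **(E2)** Otherwise rotate the list to $Xe$, cut it into $X$ and $e$, and apply (E1).

A *tube* is the life of one list. It begins at a start hub, a cut or a join, and it finishes at a cut, a join or an end hub. Rotations and replacements take place within a tube. Let $T$ have the hubs, cuts and joins as nodes, and the tubes as arcs. Its degrees are as claimed.

**Step 3: the size of $T$.** Let $\nu$ be the total number of cuts and joins. We compute $\nu$ by counting faces.

Each edge $e$ of $H$ has a left side $e^L$ and a right side $e^R$. The corners at a vertex link these sides in pairs:

* at a hub with edge $e$, the link is $e^L\sim e^R$;
* at an old non-hub vertex with edges $e,\tilde e$, the links are $e^L\sim\tilde e^L$ and $e^R\sim\tilde e^R$;
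* at a fork or merge, the links are $e^L\sim\ell^L$, $\ell^R\sim r^L$ and $r^R\sim e^R$.

The cycles formed by all the links are the faces. Add the links of each vertex when that vertex is processed. We claim the following invariant.

> The links added so far form some cycles, together with one path for each open edge $e$. This path runs from $e^R$ to the left side of the cyclic successor of $e$ in its list.

The invariant is clearly preserved at start hubs, old non-hub vertices and forks. At a merge, the two outer links only prolong existing paths. In case (M1), the link $\ell^R\sim r^L$ closes a cycle. Otherwise it splices the path ending at $r^L$ to the different path beginning at $\ell^R$. The predecessor of $r$ is then followed by the successor of $\ell$, with $e$ standing in for $\ell$ and $r$. This is exactly the effect of (M2) and (M3). An end hub is similar: (E1) closes a cycle and (E2) splices two paths. The invariant follows.

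Thus every merge or end hub either closes one face or causes one cut or join, but not both. No other vertex does either. If there are $\mu$ merges, $b^+$ start hubs and $b^-$ end hubs, then
$$F=\mu+b^--\nu,\qquad V-E=\sum_{x\in H}(1-\operatorname{indeg}x)=b^+-\mu .$$
By (2), $\nu=b-2c+2\gamma$. So $T$ has $b+\nu$ nodes and $(b+3\nu)/2=2b-3c+3\gamma$ arcs.

The digraph $T$ has exactly $c$ components. Indeed, no move mixes edges from different components of $H$. Conversely, the tubes containing a given edge form a path in $T$, and all edges at a given vertex of $H$ occur in a common tube. The cycle rank of $T$ is therefore $(2b-3c+3\gamma)-(b+\nu)+c=\gamma$. This proves property 1.

**Step 4: the statistics.** The word $W(X)$ of a list $X$ is the concatenation of the words of its edges. By (W1), replacements do not change it. A rotation $XY\to YX$ rotates it left by $|W(X)|$ places.

Let $m_a(P)$ be the length of the word in tube $a$, which is constant during the tube. Let $t_a(P)$ be the sum of $|W(X)|$ over all rotations $XY\to YX$ made in that tube. By (W3), both are statistics. There are $k$ letters in all, and cuts and joins conserve them. This proves property 2.

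The final word of tube $a$ is its initial word rotated left by $t_a\bmod m_a$. A join concatenates two words. A cut splits a word into pieces whose lengths are entries of $m$. Starting from the fixed words at the start hubs, we can therefore compute the words at the end hubs. By (W2), these give $\pi_P$. This proves property 3.

For property 4, keep the words of all lists, including retired ones, in a row. Their concatenation is a permutation of $1,\dots,k$. Cuts leave it unchanged. The rotations in tube $a$ multiply its sign by $(-1)^{(m_a-1)t_a}$. This is also true when $m_a=0$, since then $t_a=0$.

Before each join, bring the two lists next to each other, in the right order, by a fixed sequence of swaps of adjacent lists. Swapping the lists of tubes $a$ and $a'$ multiplies the sign by $(-1)^{m_am_{a'}}$. By (W2), the initial row is fixed, and the final row has sign $\operatorname{sgn}\pi_P$ times a fixed sign. This proves property 4. ∎

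## 5. Proof of Theorem 2

By Lemmas 5 and 6, we may assume that the network is trimmed and bimodal. We may also assume that it has a linkage.

Applying a character to a statistic gives a function of the form $\text{const}\cdot\theta(P)$. By (1), it suffices to write $P\mapsto\operatorname{sgn}(\pi_P)f(\pi_P)$ as a linear combination of few such functions.

Choose a set $B$ of $\gamma$ arcs of $T$ whose removal leaves a forest. A forest carries no nonzero circulation, over $\mathbb Z$ or over $\mathbb Z/2$. So an admissible flow is determined by its values on $B$, and its parities are determined by its parities on $B$.

**(a)** Fix $\eta\in\{0,1\}^B$. By property 4, on the linkages with $m(P)|_B\equiv\eta\pmod 2$, the sign $\operatorname{sgn}\pi_P$ agrees with a function $\chi_\eta(P)$ of the form $(-1)^{\text{statistic}}$. Hence for every linkage
$$\operatorname{sgn}\pi_P=\sum_\eta\chi_\eta(P)\prod_{a\in B}\frac{1+(-1)^{m_a(P)+\eta_a}}2 .$$
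Expanding gives $4^\gamma$ terms of the required form. For $\gamma=0$ there is a single term, so $Z=\pm D_\theta$ with $\theta=\pm1$. By (1), we may put $\theta=1$ on the edges removed by trimming.

**(b)** For each of the at most $(k+1)^\gamma$ admissible flows $m$, define the finite abelian group
$$A_m=(\mathbb Z/(k+1))^B\times\prod_{a:\,m_a>0}\mathbb Z/m_a$$
and the $A_m$-valued statistic
$$\lambda_m(P)=\big((m_a(P))_{a\in B},\ (t_a(P))_{a:\,m_a>0}\big).$$
The first part of $\lambda_m(P)$ decides whether $m(P)=m$. When this equality holds, the second part determines $\pi_P$, by property 3. So
$$\mathbf 1[m(P)=m]\,\operatorname{sgn}(\pi_P)\,f(\pi_P)$$
is a function of $\lambda_m(P)$. Every function on $A_m$ is a linear combination of its $|A_m|$ characters. Summing over $m$ gives
$$\operatorname{dr}(Z_f)\le\sum_m|A_m|\le(k+1)^{2g}k^{2b+3g-3}.\tag{3}$$
The bound $k^{5s}$ follows from $\delta\le k^s$ and $k+1\le k^2$.

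**(c)** Now $T$ is a forest, and there is just one admissible flow. By (3), it suffices to bound $\prod_a\max(m_a,1)$. Every leaf supplies or absorbs one unit. So $m_a$ is at most the number of leaves on either side of $a$ in its component.

A *branch* is an arc together with everything on one side of it. A branch with $j$ leaves contributes at most $j!$ to the product. This follows by induction, since $j\cdot j_1!\,j_2!\le j!$ whenever $j_1+j_2=j$ and $j_1,j_2\ge1$.

A component with $\kappa$ starts has $2\kappa$ leaves. If $\kappa=1$, it contributes $1$. Otherwise it has a centroid node whose three branches have $j_1,j_2,j_3\in[1,\kappa]$ leaves, with $j_1+j_2+j_3=2\kappa$. By log-convexity of the factorial, it contributes at most $j_1!\,j_2!\,j_3!\le\kappa!\,(\kappa-1)!$. The numbers $\kappa$ sum to $k$, so the product over all components is at most $k!\,(k-1)!$. ∎

## 6. Proof of Theorem 4

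To avoid division, replace the averaging in Lemma 6 by inclusion–exclusion. At a vertex $x$ with $d=d(x)\ge2$, every linkage satisfies
$$1=\sum_{j=1}^d\mathbf 1[P\text{ uses no edge into }x\text{ outside run }j]-(d-1)\,\mathbf 1[P\text{ uses no edge into }x].$$
Multiply these identities over all such $x$. Since $d+1\le3^{d-1}$, Lemma 5 shows that $Z_\pi$ is an integer combination of the polynomials $Z_\pi$ of at most $3^{s-2}$ bimodal subnetworks. The coefficients have absolute value at most $2^s$. We treat each subnetwork separately.

Trimming and constructing $H$ take time $O(n)$. For the sweep, use doubly linked lists and label each open edge by its tube. There are at most $s$ steps of kinds (M2), (M3) and (E2), each taking time $O(n)$. Every other step takes constant time.

The sweep gives each of the $O(s)$ statistics as a combination of the lengths $|W(e)|$, $e\in E(H)$. Undoing the splittings converts it to coefficients on $E(G)$ in time $O(n)$.

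Let $R$ be the ring of weights. For each admissible flow $m$, write $\lambda_m(P)=\alpha_0+\sum_{e\in P}\alpha_e$. Give the edge $e$ the weight $w_e[\alpha_e]$ in the group ring $R[A_m]$. Dynamic programming in topological order computes the path matrix with $O(kn)$ operations in this ring. Its determinant takes $k^{O(1)}$ further operations, without division [Be]. Each group ring operation costs $k^{O(s)}$.

By LGV, the coefficient of $[\alpha-\alpha_0]$ in the determinant is
$$\sum_{P:\ \lambda_m(P)=\alpha}\operatorname{sgn}(\pi_P)\,w(P).$$
For each $\alpha$ whose first part is $m|_B$, compute the type as in Step 4. Add the coefficients whose type is $\pi$, sum over $m$, and multiply by $\operatorname{sgn}\pi$. The result is $Z_\pi$, and the total cost is $k^{O(s)}n$. ∎

**Corollary 8.** *Suppose the edges have integer lengths in $[0,C]$. Then the number of linkages of type $\pi$ of each total length, and so also the minimum total length, can be computed in deterministic time $k^{O(b+g)}\operatorname{poly}(n,C)$. Existence of a linkage of type $\pi$ can be decided, with one-sided error at most $1/2$, using $k^{O(b+g)}n$ operations in a finite field with at least $2n$ elements.*

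*Proof.* There are at most $2^n$ linkages. For the first claim, use the weights $q^{\mathrm{length}(e)}$ in the ring $(\mathbb Z/2^{n+1})[q]/(q^{nC+1})$. For the second, distinct linkages have distinct monomials, each of degree at most $n$. Evaluate $Z_\pi$ at a random point and apply the Schwartz–Zippel lemma. ∎

## 7. Proof of Theorem 3

All four parts use one observation. Let $\Lambda$ be a linear map from polynomials to matrices that sends every allowed determinant to a matrix of rank at most $t$. Then any expression of $F$ needs at least $\operatorname{rank}\Lambda(F)/t$ determinants.

To put networks *in series*, identify the $j$th end of each with the $j$th start of the next. Permutations are composed from left to right.

### 7.1 The total weight

The *wheel* has vertices $u_1,u_2,v_1,v_2,x$ and edges
$$e_{ij}:u_i\to v_j,\qquad a_i:u_i\to x,\qquad b_j:x\to v_j .$$
It is planar, with rim $u_1v_1u_2v_2$ and centre $x$. It is Pólya's classical obstruction $K_{3,3}$ with one edge contracted.

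Name the weights after the edges, and let $[\,\cdot\,]$ denote the coefficient of a monomial in $F$. Define
$$\Lambda(F)=\begin{pmatrix}[e_{11}e_{22}]&0&[e_{11}a_2b_2]\\0&[e_{12}e_{21}]&[e_{12}a_2b_1]\\ [e_{22}a_1b_1]&[e_{21}a_1b_2]&[a_1a_2b_1b_2]\end{pmatrix}.$$
With arbitrary factors on paths, the path matrix has entries $\alpha_{ij}e_{ij}+\beta_{ij}a_ib_j$. Its determinant $D$ satisfies
$$\Lambda(D)=(\alpha_{11},0,\beta_{11})^{\mathsf T}(\alpha_{22},0,\beta_{22})-(0,\alpha_{12},\beta_{12})^{\mathsf T}(0,\alpha_{21},\beta_{21}),$$
which has rank at most $2$. On the other hand,
$$\Lambda(Z)=\begin{pmatrix}1&0&1\\0&1&1\\1&1&0\end{pmatrix}$$
has determinant $-2$, and so has rank $3$.

For $N$ wheels with disjoint sets of variables, the linear map $\Lambda^{\otimes N}$ sends $F_1\cdots F_N$ to $\Lambda(F_1)\otimes\dots\otimes\Lambda(F_N)$. Suppose that $Z$ and every allowed determinant factor over the wheels. Their images then have rank $3^N$ and rank at most $2^N$, respectively. So at least $(3/2)^N$ determinants are needed.

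**(a)** Take $N=\lfloor k/2\rfloor$ disjoint wheels. If $k$ is odd, add one isolated edge and set its weight to $1$. The path matrix is block diagonal for every $\varphi$, so the factorization holds.

**(b)** Put $j=\max(\lfloor b/4\rfloor-1,0)$ and $h=\lfloor g/2\rfloor$. Then $4j+2\le b$ and $2j+2\le k$. Take the disjoint union of:

* $j$ wheels;
* one series of $h$ wheels, or two isolated edges if $h=0$;
* $k-2j-2$ isolated edges.

Give the first $j$ wheels singleton groups. Let all remaining starts share one hub, and all remaining ends share another.

Deleting $e_{12}$ and $e_{21}$ from each wheel in the series makes $\widehat G$ planar. Restoring an edge costs at most one handle, so the network has shape $(b,g)$.

Twisted path matrices multiply in series. Hence $Z$ and every $D_\theta$ factor over the wheels, once the isolated edges have weight $1$. The number of wheels is $j+h\ge(b-7)/4+(g-1)/2=(s-9)/4$.

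### 7.2 A prescribed type

**Doubling.** Suppose a network whose ends have no outgoing edges has linkages of $N$ different types. Put it in series with its mirror image, with edges reversed, and let $v_i$ be the image of $u_i$.

Choose a linkage $P_\sigma$ for each of the $N$ types $\sigma$. Let $P_{\sigma,\tau}$ be $P_\sigma$ followed by the mirror image of $P_\tau$. Its type is $\sigma\tau^{-1}$. Let $\Lambda(F)_{\sigma,\tau}$ be the coefficient of $w(P_{\sigma,\tau})$ in $F$. By (1), $\Lambda(D_\theta)$ has rank at most $1$, while $\Lambda(Z_{\rm id})$ is the identity matrix. So the doubled network has
$$\operatorname{dr}(Z_{\rm id})\ge N.\tag{4}$$

**(c)** Use the square lattice with steps $(\pm1,1)$. Put $u_i=(0,-2ki)$ and $v_i=(0,2ki)$, and keep the finite part of the lattice that lies on paths from starts to ends.

For each $\sigma\in S_k$ there are disjoint paths from $u_i$ to $(2\sigma(i),0)$. To see this, put $\sigma(0)=0$. Route path $i$ through the points
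$$\big(2\sigma(i)-2\sigma(t),\,-2kt\big),\qquad t=i,i-1,\dots,0.$$
Between two consecutive such levels, all paths present need the same even horizontal displacement, of size at most $2k$. They can therefore move in parallel. They avoid later starts because $\sigma$ is injective.

These $k!$ families and their mirror images give linkages $P_{\sigma,\tau}$ as above. The proof of (4) gives $\operatorname{dr}(Z_{\rm id})\ge k!$.

**(d), first bound.** The *rotor* $R_m$ has vertices $(j,y)$ with $j\in\mathbb Z/m$ and $0\le y\le m$. Its edges go from $(j,y)$ to $(j,y+1)$ and to $(j+1,y+1)$. It is drawn on a cylinder, with starts at the bottom and ends at the top. Every cyclic shift is the type of one of its linkages.

Let $q=\lfloor b/2\rfloor$. Stack $R_{k-q+1},\dots,R_k$ on one cylinder, identifying the ends of $R_m$ with the first $m$ starts of $R_{m+1}$. The last start of $R_{m+1}$ becomes a start of the whole network.

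The first rotor produces $k-q+1$ words of path indices. Each later rotor appends a new letter and rotates the word by any amount. Different choices give different words, so there are $k!/(k-q)!$ types.

The doubled network has shape $(2q,0)$: use one hub at each end of the cylinder, and singleton groups for the other terminals. Now apply (4).

**(d), second bound.** Let $h=\lfloor g/2\rfloor$. A *block* is two copies of $R_k$ in series. A *switch* is a single layer with edges $j\to j$ for all $j$, together with $1\to2$ and $2\to1$. Put $2h+1$ blocks in series, with a switch between each two consecutive blocks. Without the $2h$ switch edges $2\to1$, the network lies on a cylinder. So it has shape $(2,2h)$.

Let $\rho$ be the shift $j\mapsto j+1$. In each rotor, fix one linkage of each type $\rho^t$. For $\alpha,\beta\in(\mathbb Z/k)^{2h+1}$ and $\epsilon\in\{0,1\}^{2h}$, let $P(\alpha,\beta,\epsilon)$ use the shifts $\alpha_i,\beta_i$ in block $i$ and the type $(1\,2)^{\epsilon_i}$ in switch $i$. Define
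$$\Lambda(F)_{\alpha,\beta}=\sum_\epsilon(-1)^{\sum_i\epsilon_i}\cdot\big(\text{coefficient of }w(P(\alpha,\beta,\epsilon))\text{ in }F\big).$$
For $F=D_\theta$, this coefficient is a product of a function of $\alpha$, a function of $\beta$ and a function of $\epsilon$. So $\Lambda(D_\theta)$ has rank at most $1$.

Put $y=1-(1\,2)\in\mathbb C[S_k]$. Then $\Lambda(Z_{\rm id})_{\alpha,\beta}=\psi(\alpha+\beta)$, where $\psi(t)$ is the coefficient of the identity in
$$\rho^{t_0}\,y\,\rho^{t_1}\cdots y\,\rho^{t_{2h}}.$$
The rank of this matrix is the number of nonzero Fourier coefficients of $\psi$.

For a $k$th root of unity $\zeta$, let $E_\zeta=\frac1k\sum_t\zeta^t\rho^t$. This is an idempotent. Both $E_\zeta$ and $y$ are fixed by the conjugate-linear anti-involution $*$ with $\sigma^*=\sigma^{-1}$. The Fourier coefficient of $\psi$ at $(\zeta_0,\dots,\zeta_{2h})$ is the coefficient of the identity in
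$$E_{\zeta_0}\,y\,E_{\zeta_1}\cdots y\,E_{\zeta_{2h}}.$$

Choose $\zeta_{2h-i}=\zeta_i\ne1$ for all $i$. The product then equals $XX^*$, where $X=E_{\zeta_0}y\cdots yE_{\zeta_h}$. The coefficient of the identity in $XX^*$ is the sum of the squared absolute values of the coefficients of $X$. So it suffices to show that $X\neq0$.

In the permutation representation, $y$ acts as $\xi\xi^{\mathsf T}$, where $\xi=(1,-1,0,\dots,0)^{\mathsf T}$. Therefore
$$\xi^{\mathsf T}X\xi=\prod_{i=0}^h\xi^{\mathsf T}E_{\zeta_i}\xi=\prod_{i=0}^h\frac{2-\zeta_i-\zeta_i^{-1}}k\neq0 .$$
There are $(k-1)^{h+1}$ such choices, so $\operatorname{dr}(Z_{\rm id})\ge(k-1)^{h+1}$.

Finally let $k\ge3$. The first bound is at least $(k!)^{q/k}\ge k^{q/2}\ge k^{b/6}$. The second is at least $k^{(h+1)/2}\ge k^{g/4}$. Since $\max(b/6,g/4)\ge(b+2g)/14$, the proof is complete. ∎

**Remark.** The constants in the exponents remain open. For upward planar networks, the worst case of $\operatorname{dr}(Z_\pi)$ lies between $k!$ and $k!\,(k-1)!$. Theorem 3 bounds determinantal formulas, and does not rule out faster algorithms of other kinds.
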